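# A short proof of Tarrach's theorem on the $p$-arithmetic homology of mod $p$ representations of $\mathrm{GL}_2(\mathbb Q_p)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tarrach determined the irreducible Galois representations that occur in the $p$-arithmetic homology of an irreducible mod $p$ representation of $\mathrm{GL}_2(\mathbb Q_p)$. The difficult cases are the characters and the twists of the Steinberg representation. We give a short proof of the full theorem, in which both cases are read off from the two ends of one long exact sequence. The proof uses no level-raising theorem, congruence subgroup property or spectral sequence.

## 1. Introduction

Fix a prime $p\ge5$ and an integer $N\ge3$ prime to $p$. Put $k=\overline{\mathbb F}_p$, $G=\mathrm{GL}_2(\mathbb Q_p)$, $K=\mathrm{GL}_2(\mathbb Z_p)$ and

$$\Gamma=\left\{\gamma\in \mathrm{GL}_2(\mathbb Z[1/p]) : \det\gamma>0,\ \gamma\equiv\begin{pmatrix}*&*\\0&1\end{pmatrix}\bmod N\right\},\qquad \Gamma_1=\Gamma\cap K=\Gamma_1(N).$$

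Let $\omega$ be the mod $p$ cyclotomic character, and let $\mathrm{St}=C^\infty(\mathbb P^1(\mathbb Q_p),k)/k$ be the Steinberg representation. For $\rho:\mathrm{Gal}(\overline{\mathbb Q}/\mathbb Q)\to\mathrm{GL}_2(k)$, write $N(\rho)$ for its Serre level and $\rho_p$ for its restriction to a decomposition group at $p$. Write $\Pi(\rho_p)$ for the representation of $G$ attached to $\rho_p$ by the mod $p$ local Langlands correspondence. An extension of $\chi_2$ by $\chi_1$ has subobject $\chi_1$ and may be split.

**Theorem** (Tarrach [Ta]). *Let $\pi$ be an irreducible smooth representation of $G$ over $k$, and $\pi^\vee$ its abstract dual.*

1. *$H_*(\Gamma,\pi)$ and $H^*(\Gamma,\pi^\vee)$ are finite-dimensional and vanish outside degrees $[0,3]$.*
2. *Every system of Hecke eigenvalues in these spaces is attached to an odd semisimple two-dimensional Galois representation.*
3. *An odd irreducible $\rho$ contributes to these spaces if and only if $N(\rho)\mid N$ and one of the following holds.*
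   - *(a) $\pi$ embeds in $\Pi(\rho_p)$. Then $\rho$ contributes exactly in degrees $1,2,3$, unless $\pi$ is a twist of $\mathrm{St}$, when it contributes exactly in degrees $1,2$.*
   - *(b) $\pi=\chi\circ\det$ and $\rho_p$ is an extension of $\chi\omega^{-1}$ by $\chi$. Then $\rho$ contributes exactly in degrees $2,3$.*

### Previous work

The only proof we know is Tarrach's. He treats supersingular and principal series representations by a spectral sequence and the weight part of Serre's conjecture. For characters and twists of $\mathrm{St}$ (§§4–5 of the arXiv version) he also needs:

- two explicit intertwining operators between compact inductions, considered in families;
- their comparison with the cohomological Hasse invariant of Edixhoven–Khare [EK], whose injectivity rests on the congruence subgroup property;
- a level-raising argument on modular Jacobians, using Wiles's generalisation of a lemma of Ribet [Wi, Lemma 2.3];
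- Hecke-equivariant Poincaré duality with coefficients, and two hyperhomology spectral sequences.

Johansson, Newton and Wang-Erickson [JNW] have since studied $p$-arithmetic homology through the $p$-adic local Langlands correspondence, which is a much deeper input.

### What is new

Let $h^i(X)$ be the dimension of the $\rho$-part of $H^i(\Gamma,X^\vee)$. Let $P$ be the reducible principal series, so that

$$0\to\chi\circ\det\to P\to\mathrm{St}\otimes\chi\to0. \tag{1}$$

We show that $h^1(\chi\circ\det)=0$ and $h^3(\mathrm{St}\otimes\chi)=0$. The degree 1 part of $P$ must then belong to the Steinberg quotient, and the degree 3 part to the character. An Euler characteristic gives degree 2:

| | $h^1$ | $h^2$ | $h^3$ |
|---|---|---|---|
| $\mathrm{St}\otimes\chi$ | $h^1(P)$ | $h^1(P)$ | $0$ |
| $\chi\circ\det$ | $0$ | $h^3(P)$ | $h^3(P)$ |

The computation for $P$ is the same as for any other principal series, so this settles both difficult cases. Of the tools listed above, only duality remains, in the form of the intersection pairing on a compact Riemann surface with constant coefficients. The level-raising statement becomes a corollary. Both vanishing statements come from a row reduction over $\mathbb Z[1/p]$, which we prove in full.

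Like Tarrach, we quote the classification of representations of $G$ and the classical theory of mod $p$ modular forms, including Serre's conjecture. The latter is unavoidable, since the theorem implies that every odd irreducible $\rho$ is modular. Section 5 is an elementary version of his argument for the generic case. We use no result of [Ta].

## 2. Conventions and quoted results

Our normalisations are those of [Ta]. Frobenius elements are geometric and correspond to uniformisers, so $\omega(x)=x|x|\bmod p$ on $\mathbb Q_p^\times$. Let $\mu_b$ be the unramified character with $\mu_b(p)=b$. Characters of $\mathbb Q_p^\times$ are viewed as characters of $G$ through $\det$. We write $\mathrm{ind}$ for compact induction, $L_r=\mathrm{Sym}^r(k^2)$ with its natural action of $M_2(\mathbb Z_p)$, and $\alpha=\mathrm{diag}(p,1)\in\Gamma$.

### 2.1. Hecke operators

Compute group cohomology with a free $k[\mathrm{GL}_2(\mathbb Q)]$-resolution $R_\bullet$ of $k$. A double coset $\bigsqcup x\Gamma$ acts on cochains by $\Phi\mapsto\sum x\Phi x^{-1}$, and likewise for $\Gamma_1$.

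For a prime $\ell\nmid N$, choose $\delta_\ell\in\mathrm{SL}_2(\mathbb Z)$ congruent to $\mathrm{diag}(\ell,\ell^{-1})$ modulo $N$. For $\ell\nmid pN$, the operators $T_\ell$ and $S_\ell$ are the double cosets of $\mathrm{diag}(\ell,1)$ and $\ell\delta_\ell$. On $H^1(\Gamma_1,L_r)$, the double cosets of $\alpha$ and $\delta_p$ give the classical operators $T_p$ and $\langle p\rangle$.

Put $\mathbb T=k[T_\ell,S_\ell:\ell\nmid pN]$. The system of eigenvalues attached to $\rho$ is

$$T_\ell\mapsto\operatorname{tr}\rho(\mathrm{Frob}_\ell),\qquad \ell S_\ell\mapsto\det\rho(\mathrm{Frob}_\ell).$$

A subscript $\rho$ denotes localisation at this system, and $\rho$ *contributes* if the localisation is nonzero. Both sides of the equivalence in part 3 require $\rho$ to be unramified outside $pN$. From now on $\rho$ is odd, irreducible and unramified outside $pN$.

For a representation $X$ of $G$, put

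$$H^i(X)=H^i(\Gamma,X^\vee)=H_i(\Gamma,X)^\vee,\qquad h^i(X)=\dim H^i(X)_\rho .$$

The duality is $\mathbb T$-linear, so it suffices to treat cohomology. Short exact sequences of representations of $G$ give $\mathbb T$-linear long exact sequences.

The closure of $\Gamma$ in $G$ contains the upper and lower unipotent subgroups, hence $\mathrm{SL}_2(\mathbb Q_p)$. Also $\det\Gamma=p^{\mathbb Z}$. So $G=\Gamma J$ for every open subgroup $J$ with $\det J=\mathbb Z_p^\times$, and Shapiro's lemma gives

$$H^i(\mathrm{ind}_J^GV)=H^i(\Gamma\cap J,V^\vee). \tag{2}$$

For $J=K$ this is $\mathbb T$-linear, because the coset representatives defining $T_\ell$ and $S_\ell$ for $\Gamma_1$ also serve for $\Gamma$.

### 2.2. Representations of $G$

Let $C_r=\mathrm{ind}_K^GL_r^\vee$. Its dual is the space of functions $F:G\to L_r$ with $F(g\kappa)=\kappa^{-1}F(g)$ for $\kappa\in K$. There are commuting $G$-endomorphisms $T,S$ of $C_r$ with transposes

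$$(TF)(g)=\sum_{x\in K\alpha K/K}xF(gx),\qquad (SF)(g)=F(pg).$$

For $1\le r\le p-1$ and $\lambda\in k$, put $\pi(r,\lambda,\chi)=C_r/(T-\lambda,S-1)\otimes\chi\omega^r$. Multiplying functions by $\mu_b^{-1}(\det g)$ gives

$$\pi(r,\lambda,\mu_b\omega^{-r})\cong C_r/(T-\tau,S-\sigma),\qquad \tau=\lambda b,\quad\sigma=b^2. \tag{3}$$

We quote the following from Barthel–Livné [BL] and Breuil [Br]. See [Be] for the existence of central characters.

- The module $C_r/(S-\sigma)$ is free over $k[T]$.
- The irreducible smooth representations are the $\chi$, the $\mathrm{St}\otimes\chi$, and the $\pi(r,\lambda,\chi)$ with $(r,\lambda)\ne(p-1,\pm1)$. (The usual list includes $r=0$, but those irreducible representations also occur with $r=p-1$.)
- For $\lambda\neq 0$, put $\chi_1=\chi\omega^r\mu_\lambda$ and $\chi_2=\chi\omega^{-1}\mu_{1/\lambda}$. Then $\pi(r,\lambda,\chi)$ is the principal series $\mathrm{Ind}_B^G(\chi_2\omega\otimes\chi_1)$, with $B$ the upper triangular subgroup. It has a unique infinite-dimensional constituent $\pi[\chi_1,\chi_2]$, which determines the ordered pair $(\chi_1,\chi_2)$. In particular, (1) holds with $P=\pi(p-1,1,\chi)$.

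Let $\omega_2$ be a fundamental character of level 2. Let $\mathrm{Ind}(\omega_2^{s})$ be the irreducible local Galois representation with inertial characters $\omega_2^s,\omega_2^{ps}$ and determinant $\omega^s$. Say that $\rho_p$ has **type** $(r,\lambda,\chi)$ if either

- $\lambda=0$ and $\rho_p\cong\mathrm{Ind}(\omega_2^{r+1})\otimes\chi\omega^{-1}$, or
- $\lambda\ne0$ and $\rho_p$ is an extension of $\chi\omega^{-1}\mu_{1/\lambda}$ by $\chi\omega^r\mu_\lambda$.

Only the socle of $\Pi(\rho_p)$ enters the theorem. It is given by the construction of the correspondence ([Br], [Co, §VII.4], [Pa, §10]). An irreducible $\rho_p$ of type $(r,0,\chi)$ corresponds to $\pi(r,0,\chi)$, and this is a bijection onto the supersingular representations. For an extension of $\chi_2$ by $\chi_1$, the socle is $\pi[\chi_1,\chi_2]$ in the nonsplit case and $\pi[\chi_1,\chi_2]\oplus\pi[\chi_2,\chi_1]$ in the split case.

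Thus **the condition "(a) or (b)" says that $\rho_p$ has type $(r,\lambda,\chi)$ when $\pi=\pi(r,\lambda,\chi)$, and type $(p-1,1,\chi)$ when $\pi$ is $\chi$ or $\mathrm{St}\otimes\chi$.**

### 2.3. Modular forms

An *eigenform* means a Katz cusp form over $k$ of level $\Gamma_1(N)$ that is an eigenvector for $T_\ell$ and $\langle\ell\rangle$ for all $\ell\nmid N$, including $\ell=p$. It *gives* $\rho$ if its Galois representation, in the usual normalisation by arithmetic Frobenius, is $\rho^\vee$.

**(M1)** (Eichler–Shimura, Deligne; see [AS].) Let $V$ be a finite-dimensional smooth representation of $K$. Then $H^i(\Gamma_1,V)$ is finite-dimensional and vanishes for $i>1$. Its systems of eigenvalues are attached to odd semisimple Galois representations. An irreducible $\rho$ contributes neither to $H^0(\Gamma_1,V)$ nor to $H^1(\Gamma_1,k)/H^1(X_1(N),k)$. For $r\le p-1$, the joint eigenvalues of $(T_p,\langle p\rangle)$ on $H^1(\Gamma_1,L_r)_\rho$ are those of the eigenforms of weight $r+2$ giving $\rho$.

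**(M2)** (Carayol [Ca]; Deligne and Fontaine [Ed, Theorems 2.5, 2.6].) Suppose that an eigenform of weight $r+2\in[2,p+1]$ gives $\rho$ and has $(T_p,\langle p\rangle)$-eigenvalues $(\tau,\sigma)$. Then $N(\rho)\mid N$, and

$$\det\rho_p=\omega^{-r-1}\mu_\sigma,\qquad\begin{cases}\mu_\tau\subset\rho_p&\text{if }\tau\ne0,\\ \rho_p\text{ is irreducible, with inertial characters }\omega_2^{-r-1},\ \omega_2^{-p(r+1)}&\text{if }\tau=0.\end{cases}\tag{4}$$

**(M3)** (Serre's conjecture [Se1], proved by Khare–Wintenberger and Kisin [KW].) If $N(\rho)\mid N$, then $\rho$ is given by an eigenform whose weight is the one Serre attaches to $\rho^\vee$.

**(M4)** (Gross [Gr, Theorem 13.10], Coleman–Voloch [CV]; see [Ed, Theorem 4.5].) If moreover $\rho_p$ is unramified with distinct Frobenius eigenvalues, then $\rho$ is given by an eigenform of weight 1.

## 3. Two exact sequences

The character $\omega\circ\det$ is trivial on $\Gamma$. Twisting $X$ by it multiplies $T_\ell$ and $S_\ell$ on $H^i(X)$ by $\ell^{-1}$ and $\ell^{-2}$, so it twists the attached Galois representations by $\omega$. The theorem is invariant under this operation. We may therefore assume that $\pi$ is $\mu_b$, or $\mathrm{St}\otimes\mu_b$, or a representation (3). In the last case we allow $\pi$ to be reducible.

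**Lemma 1.** *There are finite-dimensional smooth representations $V,V'$ of $K$ and exact sequences of representations of $G$*

$$0\to\mathrm{ind}_K^GV'\xrightarrow{u}\mathrm{ind}_K^GV\to Q\to0,\qquad 0\to Q\xrightarrow{\theta}Q\to\pi\to0 .$$

*Proof.* For (3), take $V=V'=L_r^\vee$, $u=S-\sigma$ and $\theta=T-\tau$. The map $u$ is injective because $p^{\mathbb Z}$ acts freely on $G/K$. The map $\theta$ is injective because $Q$ is free over $k[T]$.

For the other two cases, put $G^0=\det^{-1}(\mathbb Z_p^\times)$, $K'=\alpha K\alpha^{-1}$ and $I=K\cap K'$. The group $G^0$ acts on the Bruhat–Tits tree with an edge as fundamental domain, and the stabilisers are $K$, $K'$ and $I$ [Se2, II.1]. The chains and the finitely supported cochains of the tree give exact sequences

$$0\to k[G^0/I]\to k[G^0/K]\oplus k[G^0/K']\to k\to0,\tag{5}$$

$$0\to k[G^0/K]\oplus k[G^0/K']\to k[G^0/I]\to\mathrm{St}\to0.\tag{6}$$

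Up to a sign on one summand, the first map is the pair of projections in (5) and summation over their fibres in (6).

To see the cokernel in (6), write a finitely supported 1-cochain as the coboundary of a function on the vertices, unique up to a constant. This function is eventually constant along each ray. It therefore defines a locally constant function on the space of ends $\mathbb P^1(\mathbb Q_p)$. Every locally constant function arises in this way, and the function on ends is zero exactly when the function on vertices has finite support.

Now induce (5) or (6) to $G$. We have $k[G/I]=\mathrm{ind}_K^Gk[K/I]$, and $k[G/K']\cong k[G/K]$ by $gK'\mapsto g\alpha K$. This gives the first sequence, with

$$Q=\mathrm{ind}_{G^0}^G(\pi|_{G^0})=\pi\otimes k[G/G^0]=\pi\otimes k[z^{\pm1}].$$

Take $\theta=z-1$. ∎

**Proof of parts 1 and 2.** By (2), Lemma 1 gives long exact sequences

$$\cdots\to H^i(Q)\to H^i(\Gamma_1,V^\vee)\xrightarrow{u^*}H^i(\Gamma_1,V'^\vee)\to H^{i+1}(Q)\to\cdots,\tag{7}$$

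$$\cdots\to H^i(\pi)\to H^i(Q)\xrightarrow{\theta^*}H^i(Q)\to H^{i+1}(\pi)\to\cdots.$$

By (M1), $H^*(Q)$ is finite-dimensional and lies in degrees $[0,2]$. Hence $H^*(\pi)$ is finite-dimensional and lies in degrees $[0,3]$. Each of its systems of eigenvalues occurs in $H^*(\Gamma_1,V^\vee\oplus V'^\vee)$, so is attached to an odd semisimple Galois representation. ∎

Now localise at $\rho$. All terms of degree 0 vanish by (M1), so $h^0(\pi)=0$. The spaces $H^1(Q)_\rho$ and $H^2(Q)_\rho$ are the kernel and cokernel of the localisation of $u^*$ in degree 1. We also have an exact sequence

$$0\to H^1(\pi)_\rho\to H^1(Q)_\rho\xrightarrow{\theta^*}H^1(Q)_\rho\to H^2(\pi)_\rho\to H^2(Q)_\rho\xrightarrow{\theta^*}H^2(Q)_\rho\to H^3(\pi)_\rho\to0.\tag{8}$$

Counting dimensions gives

$$h^2(\pi)=h^1(\pi)+h^3(\pi).\tag{9}$$

## 4. Characters and twists of Steinberg

Put $A=\mathbb Z[1/p]$ and $\Delta=\Gamma\cap G^0=\Gamma\cap\mathrm{SL}_2(A)$. The generation statement below is a case of a theorem of Vaserstein [Va]. We prove it directly, adapting a device of Vsemirnov [Vs] and Morgan–Rapinchuk–Sury [MRS].

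**Lemma 2.** *The group $\Delta$ is generated by $\begin{pmatrix}1&A\\0&1\end{pmatrix}$ and $\begin{pmatrix}1&0\\NA&1\end{pmatrix}$. Since these two groups are $p$-divisible, $\mathrm{Hom}(\Delta,k)=0$.*

*Proof.* Write the bottom row of an element of $\Delta$ as $(Nc,d)$. Right multiplication by the two groups lets us change $d$ modulo $NcA$ and $c$ modulo $dA$. It suffices to reach $(c,d)=(0,1)$.

We may assume $c\ne0$. Write $NcA=nA$, with $n$ a positive integer prime to $p$. By Dirichlet's theorem we may assume that $d$ is a prime number with $d\equiv2\bmod p$. Put $m=d-1$.

The closure of $p^{\mathbb Z}$ in $\prod_{\ell\mid n}\mathbb Z_\ell^\times$ is open. Indeed, some power of $p$ lies in $\prod_{\ell\mid n}(1+\ell^2\mathbb Z_\ell)\cong\prod_{\ell\mid n}\mathbb Z_\ell$ and has no trivial component. Choose $e\ge1$ so that this closure contains every element congruent to 1 modulo $n^e$. Put $M=mn^e$, which is prime to $p$ and to $d$.

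The polynomial $x^m-p$ is Eisenstein at the primes above $p$ in $\mathbb Q(\zeta_M)$. Hence $\mathbb Q(\zeta_M,p^{1/m})$ has an automorphism with $\zeta_M\mapsto\zeta_M^d$ and $p^{1/m}\mapsto\zeta_m\,p^{1/m}$. By Chebotarev's theorem there is a prime $q\nmid pM$ such that $q\equiv d\bmod M$ and $p^{(q-1)/m}$ has order $m$ in $\mathbb F_q^\times$. So $p$ is not an $\ell$-th power in $\mathbb F_q^\times$ for any prime $\ell\mid m$. The index $\nu=[\mathbb F_q^\times:p^{\mathbb Z}]$ is therefore prime to $m$.

Choose a positive multiple $t$ of $\nu$ with $t\equiv1\bmod m$. Then $c^t\equiv c\bmod d$, and $c^t\equiv p^i\bmod q$ for some $i$. By the choice of $e$, there is $j$ with $p^jq\equiv d$ modulo $n^t$, hence modulo $Nc^tA$. In particular $p^jq\equiv1\bmod N$. All of the following moves are therefore allowed:

$$(c,d)\to(c^t,d)\to(c^t,p^jq)\to(p^i,p^jq)\to(p^i,1)\to(0,1).\qquad∎$$

The next proof contains Ihara's lemma, deduced from $\mathrm{Hom}(\Delta,k)=0$ as in [Ri] and [EK].

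**Lemma 3.** *We have $h^1(\mu_b)=0$ and $h^3(\mathrm{St}\otimes\mu_b)=0$.*

*Proof.* Put $\Gamma_1'=\Gamma\cap K'=\alpha\Gamma_1\alpha^{-1}$ and $\Gamma_I=\Gamma\cap I$.

For $\pi=\mu_b$ we have $Q=k[G/G^0]$. By (2) and Lemma 2, $H^1(Q)=\mathrm{Hom}(\Delta,k)=0$. By (8), $h^1(\mu_b)=0$. By (7), the map $u^*$ is injective in degree 1. Up to signs, it is

$$\mathrm{res}:H^1(\Gamma_1,k)\oplus H^1(\Gamma_1',k)\to H^1(\Gamma_I,k).$$

For $\pi=\mathrm{St}\otimes\mu_b$, the space $H^2(Q)$ is the cokernel of $u^*$, which up to signs is now

$$\mathrm{cor}:H^1(\Gamma_I,k)\to H^1(\Gamma_1,k)\oplus H^1(\Gamma_1',k).$$

Each of the three groups $H^1(-,k)$ contains the $H^1$ of the corresponding compact modular curve. On these subspaces, res and cor are pullback and trace, which are adjoint for the intersection pairings. Since res is injective, the image of cor contains the $H^1$ of the compact curves of $\Gamma_1$ and $\Gamma_1'$.

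The identification $k[G/K']\cong k[G/K]$ in Lemma 1 induces conjugation by $\alpha$, which identifies these two curves. So the $\mathbb T$-module $H^2(Q)$ is a quotient of two copies of $H^1(\Gamma_1,k)/H^1(X_1(N),k)$. By (M1), $H^2(Q)_\rho=0$, and (8) gives $h^3(\mathrm{St}\otimes\mu_b)=0$. ∎

**Proposition 4.** *Let $P=\pi(p-1,1,\mu_b)$. Then*

$$(h^1,h^2,h^3)(\mathrm{St}\otimes\mu_b)=(h^1(P),\,h^1(P),\,0),\qquad (h^1,h^2,h^3)(\mu_b)=(0,\,h^3(P),\,h^3(P)).$$

*Proof.* The long exact sequence of (1) contains

$$H^0(\mu_b)_\rho\to H^1(\mathrm{St}\otimes\mu_b)_\rho\to H^1(P)_\rho\to H^1(\mu_b)_\rho,$$

$$H^3(\mathrm{St}\otimes\mu_b)_\rho\to H^3(P)_\rho\to H^3(\mu_b)_\rho\to H^4(\mathrm{St}\otimes\mu_b)_\rho.$$

The four outer terms vanish by Section 3 and Lemma 3, so both middle maps are isomorphisms. Now apply (9). ∎

## 5. The representations $\pi(r,\lambda,\chi)$ and the end of the proof

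**Proposition 5.** *Let $\pi=\pi(r,\lambda,\mu_b\omega^{-r})$ with $1\le r\le p-1$, irreducible or not. If $N(\rho)\mid N$ and $\rho_p$ has type $(r,\lambda,\mu_b\omega^{-r})$, then $h^1(\pi)$, $h^2(\pi)$ and $h^3(\pi)$ are all nonzero. Otherwise they are all zero.*

*Proof.* Put $\tau=\lambda b$ and $\sigma=b^2$. The condition on the type is exactly (4). For $\tau=0$, this uses that an irreducible $\rho_p$ is determined by its inertial characters and its determinant.

*Step 1: reduction to eigenforms.* Under (2), the endomorphisms $T$ and $S$ of $C_r$ induce $T_p$ and $\langle p\rangle$ on $H^1(\Gamma_1,L_r)$. To check this, note that (2) sends a cochain $\Phi:R_i\to C_r^\vee$ to $\varphi=\Phi(\cdot)(1)$, and that

$$\Phi(y)(\gamma\kappa)=\kappa^{-1}\varphi(\gamma^{-1}y)\qquad(\gamma\in\Gamma,\ \kappa\in K).$$

Representatives $x$ of $\Gamma_1\alpha\Gamma_1/\Gamma_1$ lie in $\Gamma$ and also represent $K\alpha K/K$. So $T$ induces $\varphi\mapsto\sum x\varphi x^{-1}$, which is $T_p$. Since $p\delta_p\in\Gamma$, the operator $S$ induces $\varphi\mapsto\delta_p\varphi\,\delta_p^{-1}p^{-1}$. This is $\langle p\rangle$ on cohomology, because the action of the central element $p$ on $R_\bullet$ is homotopic to the identity.

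Put $W=H^1(\Gamma_1,L_r)_\rho$. By (7) and (8),

$$H^1(\pi)_\rho=\{w\in W:T_pw=\tau w,\ \langle p\rangle w=\sigma w\},\qquad H^3(\pi)_\rho=W/(T_p-\tau,\langle p\rangle-\sigma)W.$$

As $W$ is finite-dimensional, each of these is nonzero exactly when $(\tau,\sigma)$ is a joint eigenvalue on $W$. By (9), the same holds for $H^2(\pi)_\rho$. By (M1), this happens exactly when some eigenform of weight $r+2$ gives $\rho$ and has eigenvalues $(\tau,\sigma)$. By (M2), the existence of such a form implies $N(\rho)\mid N$ and (4).

*Step 2: existence of the eigenform.* Conversely, assume $N(\rho)\mid N$ and (4). Serre's recipe [Se1, §2] assigns to $\rho^\vee$ the weight $r+2$ if $r\le p-2$, and the weight $2$ or $p+1$ if $r=p-1$. Apply (M3), and multiply by the Eisenstein series $E_{p-1}\equiv1$ if the weight is 2. We obtain an eigenform of weight $r+2$ giving $\rho$.

Its eigenvalues $(\tau',\sigma')$ also satisfy (4), so $\sigma'=\sigma$. If $\tau'=\tau$ we are done. Otherwise (4) forces

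$$\rho_p=\mu_\tau\oplus\mu_{\tau'},\qquad r+2=p,\qquad\tau\tau'=\sigma.$$

By (M4), an eigenform $g$ of weight 1 gives $\rho$; say $T_pg=ag$. Then $g(q)$ and $g(q^p)$ are the $q$-expansions of two independent cusp forms of weight $p$. They have the same character as $g$ and the same eigenvalues away from $p$ [Gr, §4].

Write $U(\sum a_nq^n)=\sum a_{pn}q^n$. In weight $p$ we have $T_p=U$, while in weight 1 we have $T_pg=Ug+\sigma g(q^p)$. So $T_p$ acts on the span of these two forms by $\begin{pmatrix}a&1\\-\sigma&0\end{pmatrix}$. By (M2), each eigenvalue of this matrix is $\tau$ or $\tau'$. Their product is $\sigma=\tau\tau'$, so $\tau$ is one of them. ∎

**Proof of part 3.** We always have $h^0(\pi)=0$. For irreducible $\pi(r,\lambda,\chi)$, the claim is Proposition 5 together with the reformulation at the end of §2.2.

For $\mu_b$ and $\mathrm{St}\otimes\mu_b$, apply Proposition 5 to $P=\pi(p-1,1,\mu_b)$. The numbers $h^1(P)$ and $h^3(P)$ are both nonzero if $N(\rho)\mid N$ and $\rho_p$ has type $(p-1,1,\mu_b)$, and both zero otherwise. In the first case, Proposition 4 shows that $\rho$ contributes exactly in degrees $1,2$ for $\mathrm{St}\otimes\mu_b$, and exactly in degrees $2,3$ for $\mu_b$. In the second case it contributes for neither. By §2.2, this is the assertion of the theorem. ∎

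**Corollary (level raising at $p$).** *If $N(\rho)\mid N$ and $\rho_p$ is an extension of $\mu_b\omega^{-1}$ by $\mu_b$, then $\rho$ contributes to the cokernel of $\mathrm{res}:H^1(\Gamma_1,k)\oplus H^1(\Gamma_1',k)\to H^1(\Gamma_I,k)$.*

*Proof.* This cokernel is $H^2(Q)$ for $\pi=\mu_b$. By (8), its localisation surjects onto $H^3(\mu_b)_\rho\ne0$. ∎

This is the dual of the statement that [Ta] obtains from the Ribet–Wiles lemma and uses as an input.
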